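\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\def\R{\mathbb{R}}
\def\D{\Delta}
\def\tr{\operatorname{tr}}
\def\Ing{\operatorname{Ing}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Determinantal inequalities that are not \\ information inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian vectors generate the entropy region of $n$ random variables
if and only if $n\leq 3$. We prove this by means of a sharp family of
inequalities for the principal minors of positive definite block matrices,
derived from a triangle inequality analogous to the $2{\times}2{\times}2$ hyperdeterminantal
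relation. We also show that the entropy region of four random variables
is not closed under duality.
\end{abstract}

\section{Introduction}

Let $A$ be a real positive definite matrix whose rows and columns are divided,
in the same way, into $n$ blocks of arbitrary sizes. For
$I\subseteq[n]=\{1,\ldots,n\}$, let $A_I$ be the principal minor formed by the
blocks in $I$, with $A_\emptyset=1$, and put $h_A(I)=\log A_I$.
We regard $h_A$ as a point in the space of all functions $h:2^{[n]}\to\R$
with $h(\emptyset)=0$. Such a function is \emph{modular} if
$h(I)=\sum_{i\in I}h(i)$. Up to a modular function, $h_A$ is twice the entropy
function of a Gaussian vector with covariance $A$.

We compare two closed convex cones. The \emph{Gaussian cone} $G_n$ is
generated by all $h_A$, for all block sizes. The \emph{entropy cone} $\Gamma_n$
is generated by the modular functions and by the Shannon entropy functions
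$I\mapsto H(X_i:i\in I)$ of random variables with finitely many values.
Linear inequalities valid on $G_n$ are called \emph{determinantal inequalities}.
Those valid on $\Gamma_n$ are the (balanced) \emph{information inequalities}.
We have $G_n\subseteq\Gamma_n$, and our aim is to decide whether equality holds.
In other words, is every determinantal inequality an information inequality?

For distinct $i,j\notin K$ we use the linear functionals
$$ \D_{ij|K}(h)\;=\;h(K\cup i)+h(K\cup j)-h(K)-h(K\cup\{i,j\}),
\qquad \D_{ij}=\D_{ij|\emptyset}. $$
On entropy functions these are conditional mutual informations. On $h_A$ they
measure the slack in the Hadamard--Fischer inequalities. If $n\leq3$ then both
cones are defined by $\D_{ij|K}\geq0$, so they coincide \cite{CGY,SH}.
The work of Shadbakht and Hassibi \cite{SH} left open whether Gaussian vectors
still generate the entropy cone for $n\geq4$.

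Our method has a parallel in Holtz and Sturmfels \cite{HS}. In a symmetric
$3{\times}3$-matrix $(a_{ij})$, consider the decomposition given by the Schur
complement:
\begin{equation}\label{three}
a_{12}\;=\;\bigl(a_{12}-a_{13}a_{33}^{-1}a_{32}\bigr)\;+\;a_{13}a_{33}^{-1}a_{32}.
\end{equation}
The square of each of the three terms is a rational function of the principal
minors. Removing the square roots turns (\ref{three}) into the vanishing of the
$2{\times}2{\times}2$-hyperdeterminant. In \cite{HS} this relation is carried to
larger matrices by Schur complements and by an action of $SL_2(\R)^n$.
When the $a_{ij}$ are blocks, the minors no longer determine the terms of
(\ref{three}), but the identity itself remains true. We shall see that it
yields a triangle inequality for square roots of logarithms of minors, whose
constants do not depend on the block sizes. It leads to our main inequality.

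\begin{theorem}\label{main}
For every positive definite matrix $A$ with four blocks, $h_A$ satisfies
\begin{equation}\label{sqrt}
\D_{12}\;\leq\;\D_{34}\,+\,
\Bigl(\sqrt{\D_{12|3}}+\sqrt{\D_{12|4}}+\sqrt{\D_{12|34}}\,\Bigr)^2 .
\end{equation}
\end{theorem}

Theorem~\ref{main} amounts to a family of determinantal inequalities, whose
coefficients are optimal already for $4{\times}4$-matrices
(Corollary~\ref{sharp}). None of them is an information inequality.

\begin{example}\label{andor}
The square in (\ref{sqrt}) is at most $3(\D_{12|3}+\D_{12|4}+\D_{12|34})$. Hence
$$ A_1A_2\,A_3^2A_4^2\,A_{34}^4\,(A_{123}A_{124}A_{1234})^3\;\;\leq\;\;
A_{12}\,(A_{13}A_{14}A_{23}A_{24}A_{134}A_{234})^3 $$
for all block sizes. Now take independent fair bits $X_3,X_4$, and set
$X_1=\min(X_3,X_4)$ and $X_2=\max(X_3,X_4)$. This is the well-known four-atom
distribution (see \cite{MS}). We write $e$ for its entropy function.
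Fixing $X_3$ or $X_4$ makes one of $X_1,X_2$ constant. Therefore
$\D_{34}$, $\D_{12|3}$, $\D_{12|4}$ and $\D_{12|34}$ all vanish at $e$.
But $X_1$ and $X_2$ are dependent, so $\D_{12}(e)>0$. Thus $e\in\Gamma_4\setminus G_4$.
\end{example}

The \emph{dual} of $h$ is the function $h^*(I)=h([n]\setminus I)-h([n])$.
The cone $G_n$ is closed under duality, so it lies in $\Gamma_n\cap\Gamma_n^*$,
where $\Gamma_n^*=\{h^*:h\in\Gamma_n\}$.
Kaced \cite{Kaced} proved that $\Gamma_n^*\neq\Gamma_n$ for $n\geq5$.
We settle the remaining case.

\begin{theorem}\label{duality}
The dual of the Zhang--Yeung inequality is not an information inequality.
Hence $\Gamma_n^*=\Gamma_n$ if and only if $n\leq3$.
\end{theorem}

Even all information inequalities and all their duals are far from
describing the Gaussian cone.

\begin{theorem}\label{infinite}
We have $G_n=\Gamma_n$ if and only if $n\leq3$. For $n\geq4$, the cone $G_n$
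cannot be cut out of $\Gamma_n\cap\Gamma_n^*$ by finitely many linear inequalities.
\end{theorem}

Section~\ref{background} reviews earlier work and the facts we need about
minors. The block form of (\ref{three}) is established in Section~\ref{block}.
In Section~\ref{four} we use it to prove Theorem~\ref{main} and show that the
result is sharp. Theorem~\ref{duality} is proved in Section~\ref{dual} and
Theorem~\ref{infinite} in Section~\ref{many}.

\section{Minors and Entropy}\label{background}

Deriving inequalities for determinants from inequalities for entropy is a
classical technique, surveyed by Cover and Thomas \cite{CT}. Chan \cite{Chan}
proved that a linear inequality holds for all differential entropies if and only
if it holds for all Shannon entropies and vanishes on modular functions.
So $\Gamma_n$ is also the closed convex cone generated by differential entropy
functions. The inclusion $G_n\subseteq\Gamma_n$ can be seen directly by rounding
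a Gaussian vector with covariance $A$ to a fine grid. The entropy function of the
rounded vector is $\frac12h_A$, up to a modular function and an error that tends
to zero with the mesh.

The cone $\Gamma_n$ is unknown for $n\geq4$. The first information inequality
that does not follow from $\D_{ij|K}\geq0$ was found by Zhang and Yeung \cite{ZY98}:
\begin{equation}\label{ZY}
\D_{34}\;\leq\;2\D_{34|1}+\D_{13|4}+\D_{14|3}+\D_{34|2}+\D_{12}.
\end{equation}
Rank functions of subspace arrangements do not generate $\Gamma_4$, because they
satisfy Ingleton's inequality $\Ing\geq0$, where
$$ \Ing\;=\;\D_{12|3}+\D_{12|4}+\D_{34}-\D_{12}. $$
Gaussian vectors can violate this inequality \cite{HJ,SH}, which made them
natural candidates for generating all of $\Gamma_4$. For blocks of size one,
Hall and Johnson \cite{HJ} showed that $\Ing(h_A)$ is bounded below.
Boege and Bouthat \cite{BB} recently found the exact bound, and they proved
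that the cone of inequalities for such matrices is not polyhedral when $n\geq 4$.
The question treated here requires inequalities that hold for all block sizes at once.

We use two classical identities. \emph{Schur's identity} says that the Schur
complement of the blocks in $K$ has the principal minors $A_{I\cup K}/A_K$.
\emph{Jacobi's identity} says that $(A^{-1})_I=A_{[n]\setminus I}/A_{[n]}$, that is,
$h_{A^{-1}}=h_A^*$. In the group $SL_2(\R)^n$ of \cite[\S6]{HS}, it corresponds to
the element that exchanges the two coordinates in every factor, up to sign.
For all $h$ we have
\begin{equation}\label{swap}
\D_{ij|K}(h^*)\;=\;\D_{ij|L}(h),\qquad\hbox{where}\quad L=[n]\setminus(K\cup\{i,j\}).
\end{equation}
This duality is a standard tool for Gaussian conditional independence \cite{LM}.
Since $G_n^*=G_n$, Kaced's theorem already implies $G_n\neq\Gamma_n$ for $n\geq5$.
To our knowledge, neither $G_4\neq\Gamma_4$ nor $\Gamma_4^*\neq\Gamma_4$ was known,
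nor was $G_n\neq\Gamma_n\cap\Gamma_n^*$ for any $n$.

\begin{remark}\label{extend}
For $n>4$, extend a function $h$ on $2^{[4]}$ by $(\iota h)(I)=h(I\cap[4])$.
The map $\iota$ commutes with duality, and it sends $G_4$ to $G_n$ and $\Gamma_4$
to $\Gamma_n$. Restriction is a left inverse of $\iota$ which sends $G_n$ to $G_4$
and $\Gamma_n$ to $\Gamma_4$. If $G_n=\Gamma_n\cap\Gamma_n^*\cap\Pi$ for a
polyhedral cone $\Pi$, it follows that $G_4=\Gamma_4\cap\Gamma_4^*\cap\iota^{-1}(\Pi)$.
Likewise, $\Gamma_n^*=\Gamma_n$ implies $\Gamma_4^*=\Gamma_4$. In view of the known
description for $n\leq3$, it suffices to prove Theorems~\ref{duality}
and~\ref{infinite} for $n=4$.
\end{remark}

\section{A Block Analogue of the Hyperdeterminantal Relation}\label{block}

In this section all matrices have two blocks, of fixed sizes $m_1$ and $m_2$,
and $m=\min(m_1,m_2)$. Let $J={\rm diag}({\bf 1},-{\bf 1})$. The block diagonal
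part of a positive definite matrix $M$ is $\overline M=(M+JMJ)/2$. We set
$$ F(M)\;=\;\log\det\overline M-\log\det M. $$
By Schur's identity, $\D_{ij|K}(h_A)=F(M)$, where $M$ consists of the blocks
$i,j$ of the Schur complement of $K$ in $A$.

The eigenvalues of $\overline M^{-1}M$ are $1\pm\sigma_1,\ldots,1\pm\sigma_m$,
together with $|m_1-m_2|$ ones. Here $1>\sigma_1\geq\cdots\geq\sigma_m\geq0$ are the
singular values of the off-diagonal block of $\overline M^{-1/2}M\overline M^{-1/2}$.
We write $\sigma_k=\tanh\alpha_k(M)$. Then
\begin{equation}\label{Fphi}
F(M)\;=\;-\sum_{k=1}^m\log(1-\sigma_k^2)\;=\;\sum_{k=1}^m\varphi(\alpha_k(M)),
\qquad\hbox{where}\quad\varphi(\alpha)=2\log\cosh\alpha.
\end{equation}

Suppose $M$ is a Schur complement and $B$ is the positive semidefinite matrix that
was subtracted to form it. The three terms of (\ref{three}) are then the
off-diagonal blocks of $B+M$, $M$ and $B+\overline M$. The next lemma is our
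substitute for the hyperdeterminantal relation. Its proof follows the pattern
of Sra's proof \cite{Sra} that the square root of the $S$-divergence is a metric.

\begin{lemma}\label{triangle}
If $M$ is positive definite and $B$ is positive semidefinite, then
$$ \sqrt{F(B+\overline M)}\;\leq\;\sqrt{F(B+M)}\,+\,\sqrt{F(M)}. $$
\end{lemma}

\begin{proof}
For positive definite $X,Y$, let $\lambda_1(X,Y)\geq\lambda_2(X,Y)\geq\cdots$ be the
eigenvalues of $Y^{-1}X$. These are the squared singular values of $Y^{-1/2}X^{1/2}$.
Horn's inequality for the singular values of a product (see \cite{Bhatia}) gives
\begin{equation}\label{horn}
\prod_{k\leq l}\lambda_k(X,Z)\;\leq\;\prod_{k\leq l}\lambda_k(X,Y)\,\lambda_k(Y,Z)
\qquad\hbox{for all } l.
\end{equation}
There is a subspace of codimension $k-1$ on which $v^TXv\leq\lambda_k(X,Y)\,v^TYv$.
By the minimax principle, every positive semidefinite $C$ therefore satisfies
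\begin{equation}\label{shift}
\lambda_k(C+X,C+Y)\;\leq\;\max\{1,\lambda_k(X,Y)\}.
\end{equation}
For $k\leq m$, the description of the spectrum of $\overline M^{-1}M$ shows that
$$ \lambda_k(\overline M,M)=\frac1{1-\sigma_k},\qquad
\lambda_k(JMJ,\overline M)=1+\sigma_k,\qquad
\lambda_k(M,JMJ)=\frac{1+\sigma_k}{1-\sigma_k}=e^{2\alpha_k(M)}. $$

Put $S=B+\overline M$ and $T=B+M$. Then $JTJ=JBJ+JMJ$ and $JSJ=JBJ+\overline M$.
From (\ref{shift}) we get $\lambda_k(S,T)\leq1/(1-\sigma_k)$ and
$\lambda_k(JTJ,JSJ)\leq1+\sigma_k$. We apply (\ref{horn}) twice, along the chain
$S,\,T,\,JTJ,\,JSJ$, and take logarithms. The result is
$$ \sum_{k\leq l}\alpha_k(S)\;\leq\;\sum_{k\leq l}\bigl(\alpha_k(T)+\alpha_k(M)\bigr)
\qquad\hbox{for}\quad l=1,\ldots,m. $$
This is a weak majorization, and $\varphi$ is convex and increasing on $[0,\infty)$.
By (\ref{Fphi}),
$$ F(S)\;\leq\;\sum_k\varphi\bigl(\alpha_k(T)+\alpha_k(M)\bigr). $$
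Since $\tanh$ is concave on $[0,\infty)$, the function
$\varphi(\alpha)/\alpha^2=2\int_0^1\alpha^{-1}\tanh(s\alpha)\,ds$ is decreasing.
Hence $\sqrt\varphi$ is subadditive. Minkowski's inequality now gives
$\sqrt{F(S)}\leq\sqrt{F(T)}+\sqrt{F(M)}$.
\end{proof}

\section{The Inequality for Four Blocks}\label{four}

Let $A$ have four blocks, and write $A^{ij}$ for the submatrix in block position
$(i,j)$. A block diagonal congruence changes $h_A$ by a modular function, so it
changes no $\D_{ij|K}$. We may thus assume that every $A^{ii}$ is an identity matrix.
Define
$$ P=A^{31}A^{14},\qquad Q=A^{32}A^{24},\qquad
\Sigma_P=\begin{pmatrix}{\bf 1}&P\\P^T&{\bf 1}\end{pmatrix},\qquad
\Sigma_Q=\begin{pmatrix}{\bf 1}&Q\\Q^T&{\bf 1}\end{pmatrix}. $$
Let $M$ consist of the blocks $3,4$ of the Schur complement of block $1$, and let
$B+M$ consist of the blocks $3,4$ of $A$. Then $\Sigma_P=B+\overline M$. In particular
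$\Sigma_P$ is positive definite, so $\|P\|<1$. The same holds for $Q$.
Lemma~\ref{triangle} states that
\begin{equation}\label{PQ}
\sqrt{F(\Sigma_P)}\leq\sqrt{\D_{34}}+\sqrt{\D_{34|1}}\qquad\hbox{and}\qquad
\sqrt{F(\Sigma_Q)}\leq\sqrt{\D_{34}}+\sqrt{\D_{34|2}}.
\end{equation}
The next lemma combines these two relations, which live on different triples of
blocks. The auxiliary densities in its proof are those used by Zhang and Yeung
\cite{ZY97} for their conditional inequality.

\begin{lemma}\label{loop}
We have $\;\D_{12}-\D_{12|3}-\D_{12|4}\,\leq\,2\sqrt{F(\Sigma_P)F(\Sigma_Q)}$.
\end{lemma}

\begin{proof}
Let $f_I$ be the marginal densities of the centered Gaussian vector with
covariance $A$. Consider
$$ f\;=\;\frac{f_{123}\,f_{124}}{f_{12}}\qquad\hbox{and}\qquad
g\;=\;\frac{f_{13}\,f_{14}\,f_{23}\,f_{24}}{f_1\,f_2\,f_3\,f_4}. $$
The function $f$ is a probability density with marginals $f_{123}$ and $f_{124}$.
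For $I$ contained in $\{1,2,3\}$ or $\{1,2,4\}$, it follows that
$\int f\log f_I=-\frac12\log A_I-\frac12d_I\log(2\pi e)$, where $d_I$ is the number
of rows in the blocks $I$. The terms with $d_I$ cancel in $\int f\log(g/f)$, and
Jensen's inequality gives
$$ \tfrac12\bigl(\D_{12}-\D_{12|3}-\D_{12|4}\bigr)\;=\;\int f\log\frac gf\;\leq\;\log\int g. $$

Integrating $f_{13}f_{14}/f_1$ over the first block yields the centered Gaussian
density with covariance $\Sigma_P$. Similarly, $f_{23}f_{24}/f_2$ yields the one with
covariance $\Sigma_Q$. The eigenvalues of $\Sigma_P$ and $\Sigma_Q$ are less than $2$,
so $\Sigma_P^{-1}+\Sigma_Q^{-1}-{\bf 1}$ is positive definite. Hence
\begin{align*}
\int g\;&=\;\det\bigl(\Sigma_P(\Sigma_P^{-1}+\Sigma_Q^{-1}-{\bf 1})\Sigma_Q\bigr)^{-1/2}\\
&=\;\det\bigl({\bf 1}-(\Sigma_P-{\bf 1})(\Sigma_Q-{\bf 1})\bigr)^{-1/2}
\;=\;\det({\bf 1}-PQ^T)^{-1}.
\end{align*}
H\"older's inequality for Schatten norms gives
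$|\tr(PQ^T)^k|^2\leq\tr(PP^T)^k\cdot\tr(QQ^T)^k$. By the Cauchy--Schwarz inequality,
$$ \log\int g\;=\;\sum_{k\geq1}\frac{\tr(PQ^T)^k}k\;\leq\;
\Bigl(\sum_{k\geq1}\frac{\tr(PP^T)^k}k\Bigr)^{1/2}
\Bigl(\sum_{k\geq1}\frac{\tr(QQ^T)^k}k\Bigr)^{1/2}. $$
The last two sums are $F(\Sigma_P)$ and $F(\Sigma_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every function $h$ satisfies
$$ \D_{12}+\D_{34|1}+\D_{34|2}+\D_{12|34}\;=\;\D_{34}+\D_{12|3}+\D_{12|4}+\D_{34|12}, $$
since both sides equal $h(13)+h(14)+h(23)+h(24)-h(12)-h(34)-h(1234)$.
We combine this with Lemma~\ref{loop} and (\ref{PQ}). For $h_A$ we obtain
\begin{align}
\D_{34|12}-\D_{12|34}\;&\leq\;\D_{34|1}+\D_{34|2}-\D_{34}
+2\bigl(\sqrt{\D_{34}}+\sqrt{\D_{34|1}}\bigr)\bigl(\sqrt{\D_{34}}+\sqrt{\D_{34|2}}\bigr)
\nonumber\\
&=\;\bigl(\sqrt{\D_{34}}+\sqrt{\D_{34|1}}+\sqrt{\D_{34|2}}\bigr)^2. \label{mirror}
\end{align}
Now apply (\ref{mirror}) to $A^{-1}$. By Jacobi's identity and (\ref{swap}), it becomes
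$$ \D_{34}-\D_{12}\;\leq\;\bigl(\sqrt{\D_{34|12}}+\sqrt{\D_{34|2}}+\sqrt{\D_{34|1}}\bigr)^2. $$
Exchanging the labels $1,2$ with $3,4$ gives (\ref{sqrt}).
\end{proof}

The following matrices show that no coefficient can be improved.

\begin{example}\label{weak}
Fix $\omega=(t,x_3,x_4,y_3,y_4)\in\R^5$. For small $\epsilon$, the matrix
$$ A(\epsilon)\;=\;\begin{pmatrix}
1&\epsilon^2t&\epsilon x_3&\epsilon x_4\\
\epsilon^2t&1&\epsilon y_3&\epsilon y_4\\
\epsilon x_3&\epsilon y_3&1&0\\
\epsilon x_4&\epsilon y_4&0&1\end{pmatrix} $$
is positive definite. Put $z_1=t-x_3y_3$, $\,z_2=t-x_4y_4$ and
$z_3=x_3y_3+x_4y_4-t$. Then $t=z_1+z_2+z_3$, and $(z_1,z_2,z_3)$ can be any point of
$\R^3$. We have $\D_{34}=0$. The other Schur complements have diagonal entries
$1+O(\epsilon^2)$, and their off-diagonal entries give
\begin{align*}
&(\D_{12},\,\D_{12|3},\,\D_{12|4},\,\D_{12|34},\,\D_{34|1},\,\D_{34|2})\\
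&\qquad=\;\epsilon^4\,(t^2,\;z_1^2,\;z_2^2,\;z_3^2,\;x_3^2x_4^2,\;y_3^2y_4^2)+O(\epsilon^6).
\end{align*}
\end{example}

\begin{corollary}\label{sharp}
For real numbers $p,q,r,s$, consider the inequality
\begin{equation}\label{linear}
\D_{12}\;\leq\;p\,\D_{12|3}+q\,\D_{12|4}+r\,\D_{12|34}+s\,\D_{34}.
\end{equation}
It is valid on $G_4$ if and only if it holds for all positive definite
$4{\times}4$-matrices, and this happens if and only if
$$ p,q,r>0,\qquad\frac1p+\frac1q+\frac1r\leq1\qquad\hbox{and}\qquad s\geq1. $$
It is not valid on $\Gamma_4$ for any choice of $p,q,r,s$.
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem~\ref{main} and the Cauchy--Schwarz
inequality. Suppose (\ref{linear}) holds for $4{\times}4$-matrices.
Example~\ref{weak} gives $(z_1+z_2+z_3)^2\leq pz_1^2+qz_2^2+rz_3^2$ on $\R^3$.
Thus $p,q,r\geq1$, and the choice $z=(1/p,1/q,1/r)$ gives $1/p+1/q+1/r\leq1$.
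Next take correlated Gaussian variables $X_3,X_4$, and let $X_1=X_3+\epsilon N_1$ and
$X_2=X_4+\epsilon N_2$ with independent standard Gaussian noise. The three
conditional terms in (\ref{linear}) vanish, and $\D_{12}\to\D_{34}>0$ as
$\epsilon\to0$. Hence $s\geq1$. The last assertion is Example~\ref{andor}.
\end{proof}

\section{Duality for Four Random Variables}\label{dual}

By (\ref{swap}), the dual of the Zhang--Yeung inequality (\ref{ZY}) is
\begin{equation}\label{dualZY}
\D_{34|12}\;\leq\;2\D_{34|2}+\D_{13|2}+\D_{14|2}+\D_{34|1}+\D_{12|34}.
\end{equation}
This is a determinantal inequality, by Jacobi's identity. To violate it with
random variables, we condition on an event that depends only on $X_3$, $X_4$ and
an extra coin. Such an event can add any prescribed interaction between $X_3$ and
$X_4$. Outside the event we reveal both variables, so that nothing there
contributes to (\ref{dualZY}).

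\begin{proof}[Proof of Theorem~\ref{duality}]
Fix an integer $m\geq2$ and a number $0<\theta<1$. Let $(X_1,X_3,X_4)$ take the
value $(x,y,z)\in\{-m,\ldots,m\}^3$ with probability proportional to
$$ \theta^{(x+y+z)^2-2yz}\;=\;\theta^{x^2}\cdot\theta^{y^2+2xy}\cdot\theta^{z^2+2xz}. $$
The factorization shows that $\D_{34|1}=0$. Given $(x,y,z)$, let $X_2$ be a special
symbol $\star$ with probability $\theta^{2yz+2m^2}\leq1$, and let $X_2=(y,z)$
otherwise. This rule does not involve $x$, so $\D_{12|34}=0$.

Let $w>0$ be the probability that $X_2=\star$. Conditioned on this event,
$(X_1,X_3,X_4)$ is distributed like a triple $(X,Y,Z)$ with probabilities proportional
to $\theta^{(x+y+z)^2}$. Every other value of $X_2$ determines $X_3$ and $X_4$.
Since the law of $(X,Y,Z)$ is symmetric, we conclude that
$$ \D_{34|12}=w\cdot I(Y;Z\,|\,X)\qquad\hbox{and}\qquad
\D_{34|2}=\D_{13|2}=\D_{14|2}=w\cdot I(X;Y), $$
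where $I$ denotes mutual information. So (\ref{dualZY}) asserts that
$I(Y;Z\,|\,X)\leq4\,I(X;Y)$.

As $\theta\to0$, the law of $(X,Y,Z)$ tends to the uniform distribution on the
$N=3m^2+3m+1$ triples with sum zero. In the limit, any two coordinates have joint
entropy $\log N$, as do all three, and each coordinate has entropy at most
$\log(2m+1)$. Hence the limiting values satisfy
$$ I(X;Y)\;\leq\;\log\frac{(2m+1)^2}N\;<\;\log\frac43\qquad\hbox{and}\qquad
I(Y;Z\,|\,X)\;\geq\;\log\frac N{2m+1}. $$
For $m=2$ we have $N/(2m+1)=19/5>(4/3)^4$. By continuity, (\ref{dualZY}) fails for
small $\theta$. The entropy function $h$ of $(X_1,\ldots,X_4)$ then lies in
$\Gamma_4$, while $h^*$ violates (\ref{ZY}).
\end{proof}

\begin{remark}
Letting $m\to\infty$ shows that (\ref{dualZY}) stays false when its right-hand side is
multiplied by any constant. The polymatroid dual
$h^\perp(I)=h^*(I)+\sum_{i\in I}h(i)$ used in \cite{Kaced} differs from $h^*$ by a
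modular function, so it violates (\ref{ZY}) as well. Thus there is an entropic
polymatroid on four elements whose dual is not a limit of entropic polymatroids.
\end{remark}

\section{Infinitely Many Inequalities}\label{many}

We now prove Theorem~\ref{infinite} for $n=4$. We use coordinates adapted to
Ingleton's inequality, which go back to Mat\'u\v s and Studen\'y \cite{MS}.
For $T\subseteq[4]$, let $u_T(I)$ be $1$ if $I$ meets $T$ and $0$ otherwise.
If $v$ is the indicator vector of $T$, then the matrix ${\bf 1}+\lambda vv^T$ has the
principal minors $1+\lambda|I\cap T|$. Taking logarithms, dividing by $\log\lambda$ and
letting $\lambda\to\infty$ shows that $u_T\in G_4$. Hence also $u_T^*\in G_4$.

The value $\D_{ij|K}(u_T)$ is $1$ if $i,j\in T$ and $K\cap T=\emptyset$, and it is $0$
otherwise. Together with (\ref{swap}), this shows that the ten functionals $\tau_j$ and
the ten points $w_j\in G_4$ in the table
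$$ \begin{array}{c|cccccccccc}
\tau_j&\D_{13|2}&\D_{14|2}&\D_{23|1}&\D_{24|1}&\D_{12|3}&\D_{12|4}&\D_{34}
&\D_{34|1}&\D_{34|2}&\D_{12|34}\\ \hline
w_j&u_{13}&u_{14}&u_{23}&u_{24}&u_{124}&u_{123}&u_{1234}&u_{134}^*&u_{234}^*&u_{1234}^*
\end{array} $$
satisfy $\tau_i(w_j)=\delta_{ij}$ and $\Ing(w_j)=0$. The function $e$ of
Example~\ref{andor} has $\Ing(e)<0$. Therefore $\Ing,\tau_1,\ldots,\tau_{10}$ form a basis
of the $11$-dimensional space of functionals that vanish on modular functions.

\begin{lemma}\label{both}
There is a point $b\in\Gamma_4\cap\Gamma_4^*$ at which $\,\D_{34}=0\,$ and
$\,\D_{12}>4(\D_{12|3}+\D_{12|4}+\D_{12|34})$.
\end{lemma}

\begin{proof}
We first find such a point in $\Gamma_4^*$, by simplifying an example of Kaced and
Romashchenko \cite{KR} that uses lines and parabolas over a finite field.
Let $(X_1,X_2)$ be a uniformly random ordered pair of distinct elements of $[N]$.
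Given this pair, let $X_3,X_4$ be independent uniformly random $k$-subsets of $[N]$
that contain it. Conditioned on $X_3$, on $X_4$, or on both, the pair is uniform among
the ordered pairs of distinct elements of $X_3$, $X_4$ or $X_3\cap X_4$.
For a set of size $j$, the two entries of such a pair have mutual information
$\log\frac j{j-1}$. For fixed $k$, the probability that $|X_3\cap X_4|=2$ tends to $1$
as $N\to\infty$. By (\ref{swap}), the dual $f$ of the entropy function satisfies
$$ \D_{34}=0,\qquad\D_{12|3}=\D_{12|4}=\log\frac k{k-1},\qquad
\D_{12|34}\to0,\qquad\D_{12}\to\log2. $$
Choose $k$ and then $N$ so large that $f$ satisfies the strict inequality of the lemma.

Then $\Ing(f)<0$, so $\Ing(f)=c\cdot\Ing(e)$ for some $c>0$. The two points
$$ b\;=\;f+c\sum_j\tau_j(e)\,w_j\qquad\hbox{and}\qquad c\,e+\sum_j\tau_j(f)\,w_j $$
agree under $\Ing$ and under all $\tau_j$, so they differ by a modular function.
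All coefficients are nonnegative and $w_j\in\Gamma_4\cap\Gamma_4^*$. Hence the first point
lies in $\Gamma_4^*$ and the second in $\Gamma_4$, and so $b\in\Gamma_4\cap\Gamma_4^*$.
The functionals $\D_{34}$, $\D_{12|3}$, $\D_{12|4}$, $\D_{12|34}$ vanish at $e$, so they take the
same values at $b$ as at $f$. The same is true of $\Ing$, and hence of $\D_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Suppose that $G_4$ is the set of points of $\Gamma_4\cap\Gamma_4^*$ at which finitely many
functionals $\ell_1,\ldots,\ell_d$ are nonnegative. Each $\ell_i$ vanishes on modular
functions, since these form a linear subspace of $G_4$. Let $\Omega\subset\R^5$ be the set of
parameters $\omega$ in Example~\ref{weak} with $x_3x_4y_3y_4\neq0$ and $z_1,z_2,z_3>t/4>0$.
It is open, and it contains $(3/2,1,1,1,1)$.

Fix $\omega\in\Omega$ and write $h_\epsilon=h_{A(\epsilon)}$. By Corollary~\ref{sharp}, the functional
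$$ L\;=\;\frac t{z_1}\D_{12|3}+\frac t{z_2}\D_{12|4}+\frac t{z_3}\D_{12|34}+\D_{34}-\D_{12} $$
is nonnegative on $G_4$. Example~\ref{weak} gives $L(h_\epsilon)=O(\epsilon^6)$, and
Lemma~\ref{both} gives $L(b)<0$. So, for small $\epsilon>0$, the point $h_\epsilon+\epsilon^5b$
lies in $\Gamma_4\cap\Gamma_4^*$ but not in $G_4$. One of the functionals, say $\ell$, is
therefore negative at this point along a sequence $\epsilon\to0$. Since $\ell(h_\epsilon)\geq0$,
we conclude that $\ell(b)<0$ and that $\ell(h_\epsilon)=O(\epsilon^5)$ along this sequence.

Up to a modular function, we have
$$ h_\epsilon\;=\;\epsilon^2\bigl(x_3^2u_{13}+x_4^2u_{14}+y_3^2u_{23}+y_4^2u_{24}\bigr)+O(\epsilon^4). $$
As $\ell$ is nonnegative at $u_{13},u_{14},u_{23},u_{24}$, it must vanish at all four.
Expand $\ell$ in our basis. The first four $\tau_j$ do not occur, so
$$ \ell\;=\;c_0\D_{12}+c_1\D_{12|3}+c_2\D_{12|4}+c_3\D_{12|34}+c_4\D_{34|1}+c_5\D_{34|2}+c_6\D_{34}. $$
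By Example~\ref{weak}, the coefficient of $\epsilon^4$ in $\ell(h_\epsilon)$ is
$$ R_\ell(\omega)\;=\;c_0t^2+c_1z_1^2+c_2z_2^2+c_3z_3^2+c_4x_3^2x_4^2+c_5y_3^2y_4^2, $$
and this coefficient must be zero.

Thus the open set $\Omega$ is covered by the zero sets of finitely many polynomials
$R_\ell$, each belonging to a functional $\ell$ of the above form with $\ell(b)<0$.
One of these polynomials vanishes identically. Setting $t=y_3=y_4=0$ gives $c_4=0$, and
similarly $c_5=0$. The quadrics $(z_1+z_2+z_3)^2$, $z_1^2$, $z_2^2$, $z_3^2$ are linearly
independent, so $c_0=c_1=c_2=c_3=0$. Then $\ell=c_6\D_{34}$ vanishes at $b$,
a contradiction.
\end{proof}

Corollary~\ref{sharp} determines all determinantal inequalities of the form
(\ref{linear}), but we do not have a complete description of $G_4$. Every Gaussian point
in the last two proofs is a limit of points coming from $4{\times}4$-matrices.
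This suggests the following question.

\begin{problem}
Does every linear inequality in the $\log A_I$ that holds for all positive definite
$4{\times}4$-matrices hold for four blocks of arbitrary sizes?
\end{problem}

\end{document}
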